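\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\upshape,noitemsep,topsep=0pt}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\BH}{\mathcal{B}(\mathcal{H})}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Matricial ranges of Jordan blocks, $k$-positive maps, and the lifting property}
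\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_n$ be the nilpotent Jordan block of size $n$. Dey, Dhang and Mukherjee proved that a unital contractive map $\varphi$ on $\spn\{I,J_3,J_3^*\}$ is $2$-positive, and is completely positive if $0$ is not interior to the numerical range of $\varphi(J_3)$. They conjectured that the last condition is unnecessary. We show that under this condition positivity alone suffices, and that without it no finite order of positivity suffices, even approximately. For each $n\geq3$ there is $\delta>0$ such that, for every $k$, some unital $k$-positive map on $\spn\{I,J_n,J_n^*\}$ has completely bounded norm at least $1+\delta$. These operator systems therefore fail the lifting property, and the Smith--Ward problem has a counterexample whose essential matricial ranges are those of $J_3$. The result comes from a dichotomy for irreducible matrices, which completely settles the $3\times3$ case. We also determine the normal matrices for which unital contractive maps are completely positive, and those for which the lifting property holds.
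\end{abstract}

\maketitle

\section{Introduction}

We write $\BH$ for the bounded operators on a Hilbert space $\mathcal H$ and $\M_d$ for the $d\times d$ complex matrices. An operator $T$ has numerical range $W(T)$ and numerical radius $w(T)$, and it generates the operator system $\OS(T)=\spn\{I,T,T^*\}$. Its $m$th \textit{matricial range}, introduced by Arveson \cite{Ar}, is
\[
W_m(T)=\{\varphi(T):\ \varphi:\OS(T)\to\M_m\text{ is unital and completely positive}\}.
\]
Explicit descriptions of this set usually come from showing that a weaker condition on $\varphi$ forces complete positivity. For the Jordan block $J_2$, positivity is enough, by work of Ando \cite{An} and Arveson \cite{Ar}. Choi and Li \cite{CL} extended this to all $2\times2$ matrices and all reducible $3\times3$ matrices. Li and Poon \cite{LP1,LP2} found another proof and further examples.

Positivity is not enough for $J_3$. Dey, Dhang and Mukherjee \cite[Theorems 5.1 and 6.1]{DDM} proved that a unital contractive map $\varphi$ on $\OS(J_3)$ is $2$-positive, and is completely positive when $0\notin W(\varphi(J_3))^\circ$. They conjectured that it is always completely positive \cite[Conjecture 6.11]{DDM}. They asked the same question for $4\times4$ normal matrices, and answered it when the numerical range is a parallelogram.

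Two later developments bear on these questions. Dannem\"uller and Netzer \cite{DN} studied operator systems for which a finite order of positivity implies complete positivity, and Netzer \cite{Ne} settled the case of three-dimensional polyhedral cones. In our language, his result says that no finite order suffices for a normal matrix whose numerical range has at least five vertices. Separately, Scherer \cite{Sc} solved the Smith--Ward problem \cite{SW} by finding a three-dimensional operator system without the lifting property, and Harris \cite{Ha} found many more. Their examples have infinite-dimensional $C^*$-envelopes, so they do not embed in matrix algebras.

Our main result is a dichotomy (Theorem \ref{dichotomy}). Let $T$ be an irreducible matrix such that the largest eigenvalue of $\Re(e^{i\theta}T)$ is simple for some $\theta$. If $\OS(T)$ contains a rank one projection, every unital positive map on it is completely positive. Otherwise, for every $k\geq2$ there is a unital $k$-positive map which is not $(k+1)$-positive, there are unital $k$-positive maps whose completely bounded norms stay away from $1$ as $k\to\infty$, and $\OS(T)$ fails the lifting property.

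The second alternative holds for every $J_n$ with $n\geq3$. This disproves the conjecture, together with every variant in which contractivity is replaced by a finite order of positivity. It also puts a counterexample to the Smith--Ward problem inside $\M_3$, the smallest possible size. We then find the limits of the two theorems of \cite{DDM}. The first fails for every $J_n$ with $n\geq4$. In the second, contractivity can be weakened to positivity, but the half-plane containing the numerical range cannot be enlarged. Finally, for a normal matrix $T$ of any size, unital contractive maps are completely positive exactly when $W(T)$ is a possibly degenerate triangle or a parallelogram. The lifting property holds exactly when $W(T)$ has at most four vertices, which strengthens Netzer's result.

The method belongs to the theory of Arveson extreme points of free spectrahedra \cite{EHKM,EH}; see \cite{EG} for recent work on that subject. The free spectrahedron of $J_3$ is, up to scale, one of the two discs examined in \cite{EHKM}. The bare failure of the conjecture can already be extracted from a $3\times3$ point of it given in \cite[Example 4.10]{DDM}, as we show in Example \ref{explicit}. Our contribution is to construct such points in all sizes, with estimates independent of the size. Encoding group generators in blocks next to a diagonal matrix is also the device of \cite{Sc,Ha}, and the use of property (T) against liftings goes back at least to Wassermann \cite{Wa}.

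Section \ref{prelim} collects general tools and Section \ref{perturb} contains the construction. Sections \ref{irred}, \ref{jordan} and \ref{normal} apply it to irreducible matrices, Jordan blocks and normal matrices. Section \ref{remarks} gives the explicit example and says what remains open.

\section{Preliminaries}\label{prelim}

This section fixes notation and records three lemmas of a standard kind. Maps are linear and preserve adjoints, $\varphi_k=\varphi\otimes\mathrm{id}_{\M_k}$, and CP and UCP have their usual meanings. A unital $2$-positive map is contractive, and a unital contractive map is positive. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Standard basis vectors are denoted by $e_j$.

Let $T\in\M_d$ be such that $\cS=\OS(T)$ has dimension three. Choose a basis $I,A_1,A_2$ with $A_1,A_2$ self-adjoint of trace zero. For a pair $B=(B_1,B_2)$ of matrices of one size, possibly rectangular, put
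\[
\Lambda(B)=A_1\otimes B_1+A_2\otimes B_2 .
\]
Operations on pairs are coordinatewise, and a norm of a pair is the Euclidean length of the two norms. For self-adjoint pairs put
\[
L(B)=I+\Lambda(B),\qquad \cD_m=\{B\in\M_m^2: B=B^*,\ L(B)\geq0\}.
\]
We abbreviate $I_d\otimes V$ to $\widehat V$. The $d$ diagonal blocks of $L(B)$ add up to $dI_m$, so
\begin{equation}\label{bound}
0\leq L(B)\leq d^2I\qquad(B\in\cD_m).
\end{equation}
In particular $\cD_m$ is compact. If $I\otimes Y_0+\Lambda(Y)$ is positive definite, a partial trace gives $Y_0>0$, and
\begin{equation}\label{normalize}
I\otimes Y_0+\Lambda(Y)=\widehat V^*L(V^{-1}YV^{-1})\widehat V,\qquad V=Y_0^{1/2}.
\end{equation}
Hence $\varphi$ is $k$-positive if and only if $\varphi_k(L(B))\geq0$ for all $B\in\cD_k$.

Let $\cF$ be a set of self-adjoint $k\times k$ pairs. An $m\times m$ pair is a \textit{combination from} $\cF$ if it is a finite sum $\sum_aV_a^*B^aV_a$, where $B^a\in\cF$ and the $k\times m$ matrices $V_a$ satisfy $\sum_aV_a^*V_a=I_m$. The first lemma is a form of the Effros--Winkler separation theorem \cite{EW}.

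\begin{lem}\label{separation}
Let $\cF$ be compact with $0\in\cF$, and suppose $B\in\cD_m$ is not a combination from $\cF$. Then there is a unital map $\varphi:\cS\to\M_m$ such that $\varphi_k(L(B'))\geq0$ for all $B'\in\cF$, but $\varphi_m(L(B))\ngeq0$.
\end{lem}

\begin{proof}
The set $\mathcal G=\{\widehat V^*L(B')\widehat V:B'\in\cF,\ \|V\|_2=1\}$ is compact and its elements have trace $d$. So the convex cone it generates is closed, and by hypothesis this cone omits $L(B)$. Take a real linear functional $\ell$ on the self-adjoint part of $\cS\otimes\M_m$ with $\ell\geq0$ on $\mathcal G$ and $\ell(L(B))<0$. Adding a small multiple of the trace, we may assume $\ell>0$ on $\mathcal G$.

With $A_0=I$, write $\ell(\sum_jA_j\otimes Y_j)=\sum_j\tr(Z_j^tY_j)$ with $Z_j$ self-adjoint, and define $\psi(A_j)=Z_j$. For $\omega=\sum_je_j\otimes Ve_j$ we have
\[
\langle\psi_k(L(B'))\omega,\omega\rangle=\ell(\widehat V^*L(B')\widehat V).
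\]
Every vector of $\C^m\otimes\C^k$ has this form, so $\psi_k(L(B'))>0$ for $B'\in\cF$. The choice $B'=0$ gives $Z_0>0$. The same identity for $B$ and $V=I_m$ gives $\psi_m(L(B))\ngeq0$. Take $\varphi=Z_0^{-1/2}\psi(\cdot)Z_0^{-1/2}$.
\end{proof}

\begin{defn}
We say that $\cS$ has a \textit{uniform gap} if there is $\delta>0$ such that, for every $k$, some unital $k$-positive map $\varphi$ from $\cS$ to a matrix algebra has $\|\varphi\|_{cb}\geq1+\delta$.
\end{defn}

A finite-dimensional operator system has the \textit{lifting property} if every UCP map from it to a quotient of a unital $C^*$-algebra has a UCP lift. By Robertson and Smith \cite{RS}, such a map always has a unital $k$-positive lift, for each $k$. So the lifting property holds if, for some $k$, all unital $k$-positive maps are CP. The next lemma goes the other way; compare Kavruk \cite{Ka} and Passer and Paulsen \cite{PP}. We write $\dot X$ for the image of $X$ in the Calkin algebra.

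\begin{lem}\label{gap}
\leavevmode
\begin{enumerate}
\item Let $0<\eta<1$. Suppose that for every $k$ there are $m$ and $B\in\cD_m$ such that $(1-\eta)B$ is not a combination from $\cD_k$. Then $\cS$ has a uniform gap.
\item If $\cS$ has a uniform gap, it fails the lifting property. Moreover, there is $X\in\mathcal B(\ell^2)$ with $W_m(\dot X)=W_m(T)$ for all $m$, such that no compact $K$ satisfies $W_m(X+K)\subseteq W_m(T)$ for all $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lemma \ref{separation} gives a unital $k$-positive $\varphi$ with $(1-\eta)\varphi_m(L(B))+\eta I\ngeq0$. Thus $\varphi_m(L(B))$ has an eigenvalue below $-\eta$, and $\|\varphi_m(d^2I-L(B))\|>d^2+\eta$. By \eqref{bound}, $\|\varphi\|_{cb}>1+\eta/d^2$.

(2) For $k\geq2$ take a unital $k$-positive $\varphi^{k}$ with $\|\varphi^{k}\|_{cb}\geq1+\delta$, and let $X=\bigoplus_k(\varphi^{k}(T)\oplus T)$. The unital map $\Phi:T\mapsto\dot X$ is CP, because for each $m$ all but finitely many $\varphi^{k}$ are $m$-positive. It is a complete order embedding because $T$ occurs infinitely often. So $W_m(\dot X)=W_m(T)$.

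If $K$ existed, compressing $X+K$ to the summands would give UCP maps $\psi^{k}$ on $\cS$ with $\|\psi^{k}(T)-\varphi^{k}(T)\|\to0$. As $\cS$ is finite-dimensional, $\|\psi^{k}-\varphi^{k}\|_{cb}\to0$, which contradicts $\|\psi^{k}\|_{cb}=1$. Finally, a UCP lift of $\Phi$ would send $T$ to just such an operator $X+K$.
\end{proof}

\begin{lem}\label{kazhdan}
There is $\kappa>0$ with the following property. For every $k$ there are $r$ and self-adjoint $h_1,h_2\in\M_r$ of norm at most $\pi$ such that
\[
\|[\rho,h_1]\|_1+\|[\rho,h_2]\|_1\geq\kappa\tr\rho
\]
for every $\rho\geq0$ in $\M_r$ of rank at most $k$.
\end{lem}

\begin{proof}
The group $SL_3(\mathbb Z)$ is generated by $g_1=I+e_1e_2^*$ and a cyclic permutation matrix $g_2$, and it has property (T) \cite{BHV}. So there is $\kappa_0>0$ such that $\max_j\|g_j\xi-\xi\|\geq\kappa_0\|\xi\|$ for all vectors $\xi$ in any unitary representation without nonzero invariant vectors.

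The group acts doubly transitively on the projective plane over $\mathbb F_p$, so it has an irreducible unitary representation of dimension $r=p^2+p$. Choose the prime $p$ so that $r\geq2k$, and let $g_j$ act by $u_j=e^{ih_j}$ with $\|h_j\|\leq\pi$. Conjugation on the trace zero matrices has no nonzero invariant vector.

Let $\tr\rho=1$. The trace zero part of $\rho^{1/2}$ has squared Hilbert--Schmidt norm $1-(\tr\rho^{1/2})^2/r\geq1-k/r\geq\frac12$. Hence, for some $j$,
\[
\kappa_0^2/2\leq\|u_j\rho^{1/2}u_j^*-\rho^{1/2}\|_2^2\leq\|u_j\rho u_j^*-\rho\|_1\leq\|[\rho,h_j]\|_1 .
\]
The second inequality is that of Powers and St\o rmer. The third follows by differentiating $e^{ith_j}\rho e^{-ith_j}$.
\end{proof}

\section{Perturbation of a diagonal pair $B$ satisfying $L(B)\geq0$}\label{perturb}

Here we construct elements of $\cD_m$ which are far from being combinations of smaller ones. Let $\cA\subseteq\M_d$ be the unital $C^*$-algebra generated by $T$. Take distinct points $x_1,\dots,x_N\in\cD_1\subseteq\R^2$ and form the diagonal pair $B^0=\diag(x_1,\dots,x_N)\in\cD_N$. Let $P\in\cA\otimes\M_N$ be the projection onto $\ker L(B^0)$. Let $E\leq P$ be a projection in $\cA\otimes\M_N$, and put $Q=P-E$.

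\begin{defn}
The configuration $(x_1,\dots,x_N;E)$ is \textit{admissible} if
\begin{enumerate}
\item[(A1)] the map $\Theta:\M_N^2\to P(\cA\otimes\M_N)P$, $\Theta(C)=P\Lambda(C)P$, is onto;
\item[(A2)] $\Lambda(\beta)Q\neq0$ for every nonzero pair $\beta$ of $1\times N$ matrices.
\end{enumerate}
\end{defn}

Condition (A2) is the kernel test for Arveson extreme points of \cite{EHKM,EH}, imposed on only a part of the kernel.

We keep the letters $B^0,P,E,Q,\Theta$ for their amplifications by $\M_r$. A \textit{direction} is a self-adjoint pair $C=(C_{jl})$ in $\M_N(\M_r)$ with $\Theta(C)=E$. For $j\neq l$ we attach to it the matrices
\[
\gamma_{jl}=(x_l-x_j)\times C_{jl}\in\M_r,\qquad\text{where }(s,t)\times(Z_1,Z_2)=sZ_2-tZ_1 .
\]

\begin{thm}\label{engine}
Fix an admissible configuration and $M\geq1$. There are $c,\eps_0>0$ such that, for every $r$, every direction $C$ with $\|C\|\leq M$ and every $0<\eps\leq\eps_0$, some $B\in\cD_{Nr}$ has the following properties for all $k$.
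\begin{enumerate}
\item $\|B-B^0-\eps C\|\leq c\eps^2$, and $L(B)F=0$ for a matrix $F$ with $\|F-Q\|\leq c\eps$.
\item If $0\leq\eta\leq\eps^4$ and $(1-\eta)B=\sum_aV_a^*B^aV_a$ is a combination from $\cD_k$, then some $V_a\neq0$ satisfies $\|B^aV_a-V_aB\|_2\leq c\sqrt\eta\,\|V_a\|_2$.
\item Under the hypothesis of \textup{(2)}, there is $\rho=(\rho_{jl})\geq0$ in $\M_N(\M_r)$, of trace one and rank at most $k$, such that, with $\rho_j=\rho_{jj}$ and $j\neq l$,
\[
\|\rho_{jl}\|_1\leq c\eps,\qquad\|\rho_j\gamma_{jl}-\gamma_{jl}\rho_l\|_1\leq c\eps,\qquad\|[\rho_j,C_{jj}]\|_1\leq c\eps .
\]
\end{enumerate}
\end{thm}

Two lemmas prepare the proof. The constants in $O(\cdot)$, and the meaning of ``small'', depend only on $A_1,A_2$, the configuration and $M$. They never depend on $r$ or $k$.

\begin{lem}\label{existence}
For small $\eps$ there are $B\in\cD_{Nr}$ and $F$ as in Theorem \ref{engine}\textup{(1)}.
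\end{lem}

\begin{proof}
For a self-adjoint pair $D$ of small norm, $G=P^\perp L(B^0+D)P^\perp$ is positive definite on the range of $P^\perp$, with $\|G^{-1}\|=O(1)$ there. Its Schur complement in $L(B^0+D)$ is $\Theta(D)-\Gamma(D)$, where
\[
\Gamma(D)=P\Lambda(D)P^\perp G^{-1}P^\perp\Lambda(D)P .
\]
This is a self-adjoint element of $P(\cA\otimes\M_N\otimes\M_r)P$. It is continuous in $D$ and has norm $O(\|D\|^2)$.

By (A1), $\Theta$ has an adjoint-preserving linear right inverse $R$. Its amplifications are uniformly bounded because its domain is finite-dimensional. So for small $\eps$ the map $D\mapsto\eps C+R(\Gamma(D))$ sends the ball of self-adjoint pairs of norm at most $2M\eps$ into itself. Let $D$ be a fixed point, given by Brouwer's theorem, and put $B=B^0+D$.

Then $D=\eps C+O(\eps^2)$, and the Schur complement equals $\eps\Theta(C)=\eps E\geq0$. Thus $L(B)\geq0$. The matrix $F=Q-G^{-1}P^\perp\Lambda(D)Q$ satisfies $L(B)F=\eps EQ=0$ and $\|F-Q\|=O(\eps)$.
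\end{proof}

\begin{lem}\label{rigid}
There is $c_0>0$ such that, for small $\eps$, every pair $\beta$ of $k\times Nr$ matrices satisfies $\|\Lambda(\beta)F\|_2\geq c_0\|\beta\|_2$.
\end{lem}

\begin{proof}
For $k=r=1$, (A2) gives $c_0>0$ with $\|\Lambda(\beta)Q\|_2\geq2c_0\|\beta\|_2$. In general write $\beta=\sum_{p,q}\beta^{pq}\otimes e_pe_q^*$, where the $\beta^{pq}$ are pairs of $1\times N$ matrices and the $e_pe_q^*$ are the $k\times r$ matrix units. Then $\Lambda(\beta)Q=\sum_{p,q}\Lambda(\beta^{pq})Q\otimes e_pe_q^*$. Adding squares, we get the same inequality with the same constant. Finally, $\|\Lambda(\beta)(F-Q)\|_2=O(\eps)\|\beta\|_2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{engine}}]
Take $B$ and $F$ from Lemma \ref{existence}, with $\eps$ so small that $\|F\|\leq2$. For (2), put $\beta_a=B^aV_a-V_aB$. Then $\Lambda(\beta_a)=L(B^a)\widehat V_a-\widehat V_aL(B)$, so $\Lambda(\beta_a)F=L(B^a)\widehat V_aF$. Also $\sum_a\widehat V_a^*L(B^a)\widehat V_a=(1-\eta)L(B)+\eta I$. Lemma \ref{rigid} and \eqref{bound} give
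\[
c_0^2\sum_a\|\beta_a\|_2^2\leq d^2\sum_a\tr\big(F^*\widehat V_a^*L(B^a)\widehat V_aF\big)=d^2\eta\|F\|_2^2\leq4d^3\eta Nr=4d^3\eta\sum_a\|V_a\|_2^2 .
\]
This proves (2).

For that index $a$, put $V=V_a/\|V_a\|_2$, $\beta=B^aV-VB$ and $\rho=V^*V$. Then $\rho$ has trace one and rank at most $k$. The commutator $[\rho,B]=\beta^*V-V^*\beta$ has trace norm $O(\eps^2)$. By (1),
\[
[\rho,B^0]+\eps[\rho,C]=O(\eps^2)
\]
in trace norm. The $(j,l)$ block of $[\rho,B^0]$ is the pair $(x_l-x_j)\rho_{jl}$, so $\rho_{jl}=O(\eps)$ for $j\neq l$. Substituting this into $[\rho,C]$, we obtain for all $j,l$
\[
(x_l-x_j)\rho_{jl}+\eps(\rho_jC_{jl}-C_{jl}\rho_l)=O(\eps^2).
\]
For $j=l$ this is the last estimate of (3). For $j\neq l$, applying $(x_l-x_j)\times{}$ removes the first term and gives the middle estimate.
\end{proof}

Two points are enough to distinguish contractivity from $2$-positivity.

\begin{cor}\label{twopoints}
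Let $(x_1,x_2;E)$ be admissible, with $0$ outside the segment $[x_1,x_2]$. Suppose some direction with $r=1$ has $\gamma_{12}\neq0$. Then there is a unital contractive map $\cS\to\M_2$ which is not $2$-positive.
\end{cor}

\begin{proof}
The set $\cF=\{B'\in\cD_2:0\in W(B_1'+iB_2')\}$ is compact and contains $0$. For small $\eps$ the pair $B$ of Theorem \ref{engine} is not in $\cF$. It is irreducible, since the $(1,2)$ entry of $[B_1,B_2]$ is $-\eps\gamma_{12}+O(\eps^2)\neq0$.

Suppose $B$ is a combination from $\cF$. Theorem \ref{engine}(2) with $\eta=0$ gives $B'V=VB$ with $B'\in\cF$ and $V\neq0$. Then $V^*V$ commutes with $B$, so $V$ is a multiple of a unitary and $B\in\cF$, a contradiction. Lemma \ref{separation} now gives a unital $\varphi$ which is not $2$-positive, with $\varphi_2(L(B'))\geq0$ on $\cF$.

Let $a\in\cS$ with $\|a\|<1$. The positive definite matrix $\left(\begin{smallmatrix}I&a\\a^*&I\end{smallmatrix}\right)$ has the form $I\otimes Y_0+\Lambda(Y)$, where $Y_1,Y_2$ have zero diagonal. The pair in \eqref{normalize} lies in $\cF$, as the vector $Y_0^{1/2}e_1$ shows. So $\varphi_2$ maps this matrix to a positive one, that is, $\|\varphi(a)\|\leq1$.
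\end{proof}

\section{A unital $k$-positive map on the operator system generated by an irreducible matrix}\label{irred}

We now come to the main theorem.

\begin{thm}\label{dichotomy}
Let $T\in\M_d$, $d\geq2$, be irreducible. Suppose that the largest eigenvalue of $\Re(e^{i\theta}T)$ is simple for some $\theta$.
\begin{enumerate}
\item If $\OS(T)$ contains a rank one projection, then every unital positive map from $\OS(T)$ to $\BH$ is completely positive.
\item Otherwise, for every $k\geq2$ there is a unital $k$-positive map $\OS(T)\to\M_{k+1}$ which is not $(k+1)$-positive. Moreover, $\OS(T)$ has a uniform gap and fails the lifting property.
\end{enumerate}
\end{thm}

Part (1) belongs with the sufficient conditions of Li and Poon \cite{LP1,LP2}. We claim no novelty for it, and include a short proof. Part (2) rests on two lemmas.

By irreducibility, $\dim\cS=3$, $\cA=\M_d$, and $A_1,A_2$ have no common eigenvector. If $L(x)v=0$ with $v\neq0$, then $v=-\Lambda(x)v$, so $\cS v=\spn\{A_1v,A_2v\}$. This space is not a line. Hence
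\begin{equation}\label{plane}
y\mapsto\Lambda(y)v\ \text{ is a bijection from $\C^2$ onto the plane $\cS v$.}
\end{equation}

\begin{lem}\label{simple}
Let $x_1,\dots,x_N\in\cD_1$ be distinct, with $\ker L(x_j)=\C v_j$ and $\|v_j\|=1$. Suppose $v_j^*v_l\neq0$ for all $j,l$, and $\bigcap_j\cS v_j=\{0\}$. Let $E$ be the projection onto the span of $\sum_jv_j\otimes e_j$. Then $(x_1,\dots,x_N;E)$ is admissible, and there is a direction $C^0$ with $r=1$ and $\gamma_{jl}\neq0$ for all $j\neq l$. For small $\eps$, the corresponding pair $B\in\cD_N$ is not a combination from $\cD_{N-1}$.
\end{lem}

\begin{proof}
In the orthonormal basis $v_j\otimes e_j$ of the range of $P$, the entries of $\Theta(C)$ are $v_j^*\Lambda(C_{jl})v_l$. The functional $y\mapsto v_j^*\Lambda(y)v_l$ on $\C^2$ takes the nonzero value $-v_j^*v_l$ at both $x_j$ and $x_l$. This proves (A1), so a direction $C^0$ exists. For $j\neq l$ the functional vanishes at $x_l-x_j$, so it is a multiple of $y\mapsto(x_l-x_j)\times y$. All entries of $E$ equal $1/N$, and therefore $\gamma_{jl}\neq0$.

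The range of $Q$ is spanned by the vectors $v_j\otimes e_j-v_l\otimes e_l$. Let a row pair $\beta$ with entries $\beta^1,\dots,\beta^N\in\C^2$ satisfy $\Lambda(\beta)Q=0$. Then the vectors $\Lambda(\beta^j)v_j$ all coincide, so they lie in $\bigcap_j\cS v_j=\{0\}$. By \eqref{plane}, $\beta=0$. This is (A2).

If $B$ were a combination from $\cD_{N-1}$, Theorem \ref{engine}(3) would give a singular $\rho\in\M_N$ with $\rho=I/N+O(\eps)$. That is impossible for small $\eps$.
\end{proof}

By hypothesis we can choose the basis so that the least eigenvalue of $A_1$ is simple. For $s$ in a small open interval $U$ about $0$, the least eigenvalue $-f(s)<0$ of $A_1+sA_2$ is then simple, with a unit eigenvector $v(s)$, and $v(s)^*v(t)\neq0$ for all $s,t\in U$. Put $H_s=f(s)I+A_1+sA_2\geq0$.

The lines $\C v(s)$ are distinct, since $A_1,A_2$ have no common eigenvector. Consequently no three points of the graph of $f$ over $U$ are collinear. Otherwise some $H_s$ would be a proper convex combination of two others, and both would annihilate $v(s)$.

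\begin{lem}\label{rankone}
If $\bigcap_{s\in U}\cS v(s)\neq\{0\}$, then $\cS$ contains a rank one projection.
\end{lem}

\begin{proof}
If $d=2$, then $H_0$ has rank one. Let $d\geq3$, and let $u\neq0$ lie in all the planes. Discard $s=0$ and the value of $s$, if any, with $v(s)\in\C u$. For the remaining $s$ and for $j=1,2$, the equation $H_sv(s)=0$ gives
\[
\cS v(s)=\spn\{v(s),A_jv(s)\}=\spn\{v(s),u\}.
\]
So there are scalars $\lambda_j(s)$ such that $(A_j-\lambda_j(s))v(s)$ is a nonzero multiple of $u$. Substituting in $H_sv(s)=0$ gives $f(s)=-\lambda_1(s)-s\lambda_2(s)$. As $f$ is not affine on any infinite set, some $\lambda_j$ takes infinitely many values. Call the corresponding matrix $A$ and the other one $A'$. Then, for infinitely many $\lambda\notin\sigma(A)$,
\begin{equation}\label{resolvent}
A'y(\lambda)\in\spn\{y(\lambda),u\},\qquad\text{where }y(\lambda)=(A-\lambda)^{-1}u .
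\end{equation}

Since Cauchy matrices are invertible, these $y(\lambda)$ have the same span as the components of $u$ in the eigenspaces of $A$. This span contains $u$ and is invariant under $A$ and, by \eqref{resolvent}, under $A'$. So it is $\C^d$. After a unitary change of basis, $A=\diag(\mu_1,\dots,\mu_d)$ with distinct $\mu_j$, and every coordinate $u_j$ is nonzero.

The rational function $A'y(\lambda)\wedge y(\lambda)\wedge u$, with values in $\bigwedge^3\C^d$, has infinitely many zeros and so vanishes identically. Its coefficients of $(\mu_j-\lambda)^{-2}$ at $\mu_j$ and of $\lambda^{-3}$ at infinity give
\[
A'e_j\in\spn\{e_j,u\}\quad(1\leq j\leq d),\qquad A'u\in\spn\{u,Au\}.
\]
Write $A'e_j=\delta_je_j+t_j\overline{u_j}\,u$. Self-adjointness gives $t_j=\overline{t_l}$ for $j\neq l$. Since $d\geq3$, all $t_j$ equal one real number $t$. Thus $A'=\Delta+tuu^*$ with $\Delta$ diagonal, and $\Delta u\in\spn\{u,Au\}$. As no $u_j$ vanishes, $\Delta\in\spn\{I,A\}$. Hence $tuu^*\in\cS$, and $t\neq0$ because $\dim\cS=3$.
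\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dichotomy}}]
(1) Write $\cS=\spn\{I,A,uu^*\}$ with $\|u\|=1$ and $A=A^*$. Adding a scalar to $A$, we may assume that its compression $A^\circ$ to $u^\perp$ is singular. Let $Y=I\otimes Y_0+A\otimes Y_1+uu^*\otimes Y_2$ be positive definite. Compressing by a vector of $\ker A^\circ$ gives $Y_0>0$. After a congruence in the second factor, $Y_0=I$ and $Y_1=\diag(b_j)$.

Then $I+b_jA^\circ>0$. Choose $c_j\in\R$ so that the Schur complement of this block in $K_j=I+b_jA+c_juu^*$ is zero. Thus $K_j\geq0$ and
\[
Y=\sum_jK_j\otimes e_je_j^*+uu^*\otimes Z,\qquad Z=Y_2-\diag(c_j).
\]
Here $Z$ is the corresponding Schur complement in $Y$, so $Z\geq0$. The amplification of any positive map therefore sends $Y$ to a positive operator.

(2) By Lemma \ref{rankone} the planes $\cS v(s)$ have zero intersection, and so do some three of them. The points $(1,s)/f(s)\in\cD_1$ are distinct, and $L$ takes the value $H_s/f(s)$ at them. Thus for every $N\geq3$ there are points satisfying the hypotheses of Lemma \ref{simple}. Taking $N=k+1$ and $\cF=\cD_k$ in Lemma \ref{separation} proves the first assertion.

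Now fix such a configuration with $N=3$. For $j=1,2$ choose $\tau_j\in\R^2\setminus\{0\}$ with $v_j^*\Lambda(\tau_j)v_j=0$. Given $k$, take $h_1,h_2\in\M_r$ from Lemma \ref{kazhdan} and put
\[
C=C^0\otimes I_r+\diag(\tau_1h_1,\tau_2h_2,0).
\]
This is a direction whose norm is bounded independently of $k$. Its $\gamma_{jl}$ are fixed nonzero scalars. Let $B$ be given by Theorem \ref{engine}, and suppose $(1-\eps^4)B$ is a combination from $\cD_k$. Part (3) of that theorem gives $\|\rho_j-\rho_1\|_1=O(\eps)$ for all $j$, and $\|[\rho_j,h_j]\|_1=O(\eps)$ for $j=1,2$. Hence
\[
\tr\rho_1=\tfrac13+O(\eps),\qquad\|[\rho_1,h_1]\|_1+\|[\rho_1,h_2]\|_1=O(\eps),
\]
with constants independent of $k$. As $\rho_1$ has rank at most $k$, this contradicts Lemma \ref{kazhdan} for a small $\eps$ independent of $k$. Now apply Lemma \ref{gap} with $\eta=\eps^4$.
\end{proof}

For $3\times3$ matrices no hypothesis is needed, and we obtain the exact extent of the Choi--Li theorem.

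\begin{cor}\label{three}
For $T\in\M_3$ the following are equivalent.
\begin{enumerate}
\item Every unital positive map on $\OS(T)$ is CP.
\item Every unital contractive map on $\OS(T)$ is CP.
\item For some $k$, every unital $k$-positive map on $\OS(T)$ is CP.
\item $\OS(T)$ has the lifting property.
\item $T$ is reducible, or $\Re(e^{i\theta}T)$ has a repeated eigenvalue for some $\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) follow from the facts recalled in Section \ref{prelim}. If (5) fails, every nonscalar self-adjoint element of $\OS(T)$ has three distinct eigenvalues, so Theorem \ref{dichotomy}(2) applies and (4) fails. For reducible $T$, (1) is proved in \cite{CL}. For irreducible $T$, a repeated eigenvalue gives a rank one projection in $\OS(T)$, which is all that the proof of Theorem \ref{dichotomy}(1) uses.
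\end{proof}

\section{A unital $k$-positive map on the operator system generated by $J_n$}\label{jordan}

For Jordan blocks we can say more. The first theorem concerns all $n\geq3$. The second strengthens \cite[Theorem 6.1]{DDM} and shows that its half-plane condition is sharp.

\begin{thm}\label{Jn}
Let $n\geq3$.
\begin{enumerate}
\item For every $k\geq1$ there is a unital $k$-positive map $\OS(J_n)\to\M_{k+1}$ which is not $(k+1)$-positive.
\item $\OS(J_n)$ has a uniform gap and fails the lifting property.
\item Every unital contractive map on $\OS(J_n)$ is $2$-positive if and only if $n=3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{halfplane}
For $X\in\BH$, let $\varphi_X$ be the unital map on $\OS(J_3)$ with $\varphi_X(J_3)=X$.
\begin{enumerate}
\item If $0\notin W(X)^\circ$, then $\varphi_X$ is completely positive if and only if it is positive, that is, if and only if $w(X)\leq1/\sqrt2$.
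\item For every $t>0$ and $k\geq2$ there is $X\in\M_{k+1}$ with $\Re(X)\geq-tI$ such that $\varphi_X$ is $k$-positive but not $(k+1)$-positive.
\end{enumerate}
\end{thm}

Both proofs use an explicit description of the kernels. Take $A_1=\Re(J_n)$, $A_2=\Im(J_n)$ and $\alpha=\pi/(n+1)$. Put
\[
x_\theta=-\frac{(\cos\theta,\sin\theta)}{\cos\alpha},\qquad v_\theta=\sqrt{\tfrac{2}{n+1}}\,\big(e^{ij\theta}\sin j\alpha\big)_{j=1}^n,\qquad u_\theta=\big(e^{ij\theta}\big)_{j=1}^n .
\]

\begin{lem}\label{kernels}
We have $x_\theta\in\cD_1$, $\ker L(x_\theta)=\C v_\theta$ and $\cS v_\theta=\spn\{u_{\theta+\alpha},u_{\theta-\alpha}\}$.
\end{lem}

\begin{proof}
The matrix $\Re(e^{-i\theta}J_n)$ has the simple eigenvalues $\cos l\alpha$, $1\leq l\leq n$. Up to the normalizing factor, the $j$th coordinates of $J_nv_\theta$ and $J_n^*v_\theta$ are $e^{i(j\pm1)\theta}\sin(j\pm1)\alpha$. So $v_\theta$ belongs to the largest eigenvalue $\cos\alpha$. Also $v_\theta$, $J_nv_\theta$ and $J_n^*v_\theta$ lie in the stated span, and equality follows from \eqref{plane}.
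\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Jn}}]
The matrix $J_n$ is irreducible, and every nonscalar self-adjoint element of $\OS(J_n)$ has $n\geq3$ distinct eigenvalues. Theorem \ref{dichotomy}(2) gives (2), and (1) for $k\geq2$. For $k=1$, send $J_n$ to $2\cos\alpha\,J_2$, which has the same numerical range and norm greater than $1$.

The case $n=3$ of (3) is \cite[Theorem 5.1]{DDM}. Let $n\geq4$ and let $\theta>0$ be small. Then $v_0^*v_\theta\neq0$ and $0\notin[x_0,x_\theta]$. The four Vandermonde vectors $u_{\pm\alpha},u_{\theta\pm\alpha}$ are independent, so $\cS v_0\cap\cS v_\theta=\{0\}$. Apply Lemma \ref{simple} and Corollary \ref{twopoints}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{halfplane}}]
(1) Two Schur complements show that $\cD_m=\{B:B_1^2+B_2^2\leq2I\}$; see \cite[Lemma 6.4]{DDM}. The case $m=1$ shows that $\varphi_X$ is positive exactly when $w(X)\leq1/\sqrt2$. Assume this. Since $e^{i\theta}J_3$ is unitarily similar to $J_3$, we may rotate so that $\Re(X)\geq0$.

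Given $B\in\cD_m$, we replace $B_1$ as in \cite{DDM} by $B_1'=-(2I-B_2^2)^{1/2}$. Operator monotonicity of the square root gives $B_1'\leq-|B_1|\leq B_1$. Now $B_1'$ commutes with $B_2$, so $(B_1',B_2)$ is unitarily similar to a direct sum of points of $\cD_1$. Positivity alone therefore gives
\[
I+\Re(X)\otimes B_1+\Im(X)\otimes B_2\geq I+\Re(X)\otimes B_1'+\Im(X)\otimes B_2\geq0 .
\]

(2) Put $p=(1/t,0)$, $q=L(p)=I+t^{-1}A_1$ and $N=k+1$. The vectors $v_{\pm\pi/2}$ form an orthonormal basis of $\spn\{e_2,e_1-e_3\}$, on which $A_1$ compresses to zero. So we can take $\theta_1=-\theta_2$ slightly below $\pi/2$ such that $q$ compresses to a positive definite operator on $\spn\{v_{\theta_1},v_{\theta_2}\}$. Choose distinct $\theta_3,\dots,\theta_N\in(\theta_2,\theta_1)$, and write $v_j$ for $v_{\theta_j}$. Direct computation gives
\[
|v_j^*v_l|=\cos^2\frac{\theta_j-\theta_l}{2}>0,\qquad v_j^*qv_j=1+\frac{\cos\theta_j}{\sqrt2\,t}>0,\qquad\cS v_j=(v_{\theta_j+\pi})^\perp .
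\]
Any three of the $v_{\theta_j+\pi}$ are independent, so Lemma \ref{simple} applies to the points $x_{\theta_j}$. Let $B_\eps$ and $F_\eps$ be the resulting matrices.

Let $\cF=\cD_k\cup\{pI_k\}$, and suppose $B_\eps$ is a combination from $\cF$ for all small $\eps$. Collecting the terms that involve $pI_k$ gives $L(B_\eps)\geq q\otimes R_\eps$ with $R_\eps\geq0$. By Lemma \ref{simple}, $R_\eps\neq0$. Since $L(B_\eps)F_\eps=0$, we have $F_\eps^*(q\otimes R_\eps)F_\eps\leq0$. A limit point $R$ of $R_\eps/\tr R_\eps$ as $\eps\to0$ therefore satisfies
\[
R\geq0,\qquad\tr R=1,\qquad Q(q\otimes R)Q\leq0 .
\]
Test the last inequality on $\xi_j=v_1\otimes e_1-v_j\otimes e_j$, which lies in the range of $Q$. For $j=2$, the choice of $\theta_1,\theta_2$ forces $(I\otimes R^{1/2})\xi_2=0$, so $Re_1=Re_2=0$. For $j\geq3$ the test then reads $(v_j^*qv_j)R_{jj}\leq0$. Hence $R=0$, a contradiction.

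So some $B_\eps\in\cD_{k+1}$ is not a combination from $\cF$. Lemma \ref{separation} gives a unital $k$-positive $\varphi$ which is not $(k+1)$-positive and has $\varphi(q)\geq0$. Take $X=\varphi(J_3)$.
\end{proof}

Theorem \ref{Jn}(2) and Lemma \ref{gap}(2) give the announced counterexample to the Smith--Ward problem.

\begin{cor}
For each $n\geq3$ there is $X\in\mathcal B(\ell^2)$ with $W_m(\dot X)=W_m(J_n)$ for all $m$, such that no compact $K$ satisfies $W_m(X+K)=W_m(\dot X)$ for all $m$.
\end{cor}

\section{A unital contractive map on the operator system generated by a normal matrix}\label{normal}

The same construction, started at the vertices of a polygon, handles normal matrices.

\begin{thm}\label{polygon}
Let $T$ be a normal matrix whose numerical range has $\nu$ extreme points.
\begin{enumerate}
\item Every unital contractive map on $\OS(T)$ is completely positive if and only if $\nu\leq3$ or $W(T)$ is a parallelogram. In all other cases some unital contractive map $\OS(T)\to\M_2$ is not $2$-positive.
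\item $\OS(T)$ has the lifting property if and only if $\nu\leq4$. For $\nu\geq5$ it has a uniform gap.
\end{enumerate}
\end{thm}

The positive assertions are known. Parallelograms are treated in \cite[Theorem 7.2 and Corollary 7.3]{DDM}, and for quadrilaterals see \cite{Ev,Ne}.

Positivity in $\OS(T)\otimes\M_m$ need only be tested at the extreme points of $W(T)$. So we may assume $T=\diag(z_1,\dots,z_\nu)$, with the vertices in cyclic order and $\tr T=0$. Let $\nu\geq4$, $A_1=\Re(T)$ and $A_2=\Im(T)$. Then $0$ is interior to $W(T)$, $\cA$ is the diagonal algebra, and $\Lambda(y)=\diag(\ell_1(y),\dots,\ell_\nu(y))$, where consecutive functionals $\ell_j,\ell_{j+1}$ are independent. The edge $[z_j,z_{j+1}]$ has a normal vector $y_j\in\cD_1$ with $\ker L(y_j)=\spn\{e_j,e_{j+1}\}$.

\begin{lem}\label{vertices}
The configuration $(y_1,y_3;0)$ is admissible, and so is $(y_1,y_3,y_4;0)$ if $\nu\geq5$. In both cases, every self-adjoint pair supported on the blocks $C_{1l},C_{l1}$ with $l\neq1$ is a direction.
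\end{lem}

\begin{proof}
For the second configuration, $P(\cA\otimes\M_3)P\cong\C^3\oplus\M_2\oplus\C$ and
\[
\Theta(C)=\big(\ell_1(C_{11}),\ \ell_2(C_{11}),\ \ell_3(C_{22}),\ (\ell_4(C_{jl}))_{j,l=2}^3,\ \ell_5(C_{33})\big).
\]
For the first, $P(\cA\otimes\M_2)P\cong\C^4$ and $\Theta(C)=(\ell_1(C_{11}),\ell_2(C_{11}),\ell_3(C_{22}),\ell_4(C_{22}))$. Both maps are onto, and neither involves $C_{1l}$ or $C_{l1}$ for $l\neq1$. Here $Q=P$. If $\Lambda(\beta)P=0$, each entry of $\beta$ is annihilated by two consecutive functionals, so $\beta=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{polygon}}]
If $\nu\leq3$, then $\cS=\C^\nu$ and positive maps are CP. Let $\nu\geq4$.

(1) Parallelograms are covered by the result just cited. For any other polygon we can number the vertices so that the first and third edges are not parallel. This is clear for $\nu=4$, and for $\nu\geq5$ the first, third and fifth edges cannot all be parallel. Then $0\notin[y_1,y_3]$, and Lemma \ref{vertices} and Corollary \ref{twopoints} apply.

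(2) Let $\nu=4$. The diagonals cross, so $\cS=\{a\in\C^4:sa_1+(1-s)a_3=ta_2+(1-t)a_4\}$ for some $s,t\in(0,1)$. A positive definite element of $\cS\otimes\M_m$ is thus congruent to
\[
\Big(\frac Gs,\ \frac Ht,\ \frac{I-G}{1-s},\ \frac{I-H}{1-t}\Big),\qquad0\leq G,H\leq I .
\]
The pair $(G,H)$ is a convex combination of pairs of projections, and two projections split simultaneously into blocks of size at most two. So $2$-positive maps are CP, and the lifting property follows.

Let $\nu\geq5$ and use the configuration $(y_1,y_3,y_4;0)$. Given $k$, take $h_1,h_2$ from Lemma \ref{kazhdan} and put $a_j=(h_j+5I)^{1/2}$, so that $I\leq a_j\leq3I$. Lemma \ref{vertices} gives a direction with $\gamma_{12}=a_1$ and $\gamma_{13}=a_2$, of norm bounded independently of $k$. Let $B$ be given by Theorem \ref{engine}, and suppose $(1-\eps^4)B$ is a combination from $\cD_k$. Then, in trace norm,
\[
\rho_1a_j=a_j\rho_{j+1}+O(\eps),\qquad a_j\rho_1=\rho_{j+1}a_j+O(\eps)\qquad(j=1,2),
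\]
the second relation being the adjoint of the first. They give $[\rho_1,h_j]=[\rho_1,a_j^2]=O(\eps)$. They also give $\rho_{j+1}=a_j^{-1}\rho_1a_j+O(\eps)$, so $\tr\rho_1=\frac13+O(\eps)$. This contradicts Lemma \ref{kazhdan} for a small $\eps$ independent of $k$, and Lemma \ref{gap} finishes the proof.
\end{proof}

In particular, \cite[Question 7.5]{DDM} has the following answer.

\begin{cor}
Let $T=\diag(\lambda,-1,i,-i)$ with $\Re(\lambda)\geq0$. Every unital contractive map on $\OS(T)$ is completely positive if and only if $\lambda=1$, $\Re(\lambda)=0$, or $|\Im(\lambda)|\geq1+\Re(\lambda)$.
\end{cor}

\begin{proof}
The set $W(T)$ is a parallelogram exactly in the first case, and a triangle exactly in the other two.
\end{proof}

\section{Remarks and Examples}\label{remarks}

The maps above were obtained by separation. A counterexample to \cite[Conjecture 6.11]{DDM} can also be written down.

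\begin{eg}\label{explicit}
Let $a=\sqrt{2/7}$ and
\[
X=\begin{pmatrix}0&0&a\\1&0&0\\0&a&0\end{pmatrix},\qquad Z=\frac1{\sqrt3}\begin{pmatrix}0&0&1\\\sqrt2&0&0\\0&1&0\end{pmatrix}.
\]
The matrix $Z$ is that of \cite[Example 4.10]{DDM}. We claim that $\varphi_X$ is contractive but not $3$-positive.

By \cite[Theorem 5.1]{DDM}, $\varphi_X$ is contractive provided $Y=sX+tX^*$ has norm at most $1$ whenever $|s|^2+|t|^2=1$. As $X$ has nonnegative entries, we may assume $s,t>0$. With $p=st\leq\frac12$, expansion gives
\[
\det(I-Y^*Y)=p^2\big(1-4a^2+(3-2p)a^4\big)\geq p^2(1-4a^2+2a^4).
\]
This holds for every value of $a$, and the right side is positive for $0\leq a^2\leq2/7$. At $a=0$ we have $\|Y\|=\max\{s,t\}<1$. By continuity, $\|Y\|<1$ at $a=\sqrt{2/7}$ too.

Since $ZZ^*+Z^*Z\leq I$, we have $I-J_3\otimes Z-J_3^*\otimes Z^*\geq0$ by \cite[Lemma 5.2]{DDM}. But the compression of $I-X\otimes Z-X^*\otimes Z^*$ to the span of the vectors $e_j\otimes e_j$ has determinant $\frac13\big(1-2a^2(1+\sqrt{2/3})\big)<0$.
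\end{eg}

\begin{rmk}
In \cite[Corollary 3.3]{DDM}, $W_m(T)$ is described by inequalities indexed by $m\times m$ test matrices. For $J_n$ with $n\geq3$, Theorem \ref{Jn} shows that smaller test matrices never suffice, and that test matrices of bounded size do not approximate $W_m(J_n)$ uniformly in $m$. We do not give a closed formula for $W_m(J_n)$, and we have not estimated the best $\delta$.
\end{rmk}

\begin{rmk}
If the eigenvalue hypothesis of Theorem \ref{dichotomy} fails, then $\det(zI+xA_1+yA_2)$ has a repeated factor. For $d\leq5$ this forces $T$ to be reducible, by a theorem of Shapiro \cite{Sh}. The dichotomy therefore covers every irreducible matrix of size at most five. By the Perron--Frobenius theorem, it also covers every irreducible matrix with nonnegative entries. We do not know whether the hypothesis can be dropped in general.
\end{rmk}

\end{document}
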